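\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\MT}{MTSO(2)}
\newcommand{\map}{\mathrm{map}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Goodness in large genus]{Serre's goodness condition for mapping class groups of large genus}
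\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is not known whether mapping class groups are good in the sense of Serre. We prove the surjectivity required by goodness once the genus is large compared with the degree and the level of the coefficient module. This applies to moduli spaces of curves with a $G$-cover, for every finite group $G$, and to the duals of all finitely generated symplectic coefficient systems.

We also show that the Galois action on the stable torsion cohomology of $\cM_g$ is cyclotomic, and we prove the stable surjectivity for $\Out(F_n)$ with constant coefficients.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 2$, with fundamental group $\Pi$. We write $\Gamma_g$ for its mapping class group, and $\Gamma_g^1$ and $\Gamma_{g,1}$ for the variants in which a point or a disc is fixed. A group $\Gamma$ is \emph{good} if restriction from its profinite completion
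\begin{equation}\label{eq:comparison}
H^k(\widehat\Gamma;M)\lra H^k(\Gamma;M)
\end{equation}
is an isomorphism for all $k$ and all finite $\Gamma$-modules $M$. Serre \cite[I.2.6]{Serre} observed that it is enough for all these maps to be surjective. By a theorem of Oda \cite{Oda}, the group $\Gamma_g$ is good precisely when the moduli stack $\cM_g$ over $\overline\bQ$ is a $K(\pi,1)$ in the \'etale sense. This holds for $g\leq 2$ and is an open problem for $g\geq3$.

We shall prove an asymptotic form of the problem: \eqref{eq:comparison} is surjective for modules of bounded level, as soon as the genus is large. The finite quotients we obtain are of a specific kind. Let $\check\Gamma_g\subset\Out(\widehat\Pi)$ and $\check\Gamma_g^1\subset\Aut(\widehat\Pi)$ be the closures of $\Gamma_g$ and $\Gamma_g^1$. Their open subgroups cut out the \emph{congruence subgroups}, and we call a cohomology class a \emph{congruence class} if it is restricted from the closure. A congruence class lies in the image of \eqref{eq:comparison}, and if it has positive degree then it vanishes on some congruence subgroup.

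\subsection{Statement of the main theorem}

Throughout, $R=\bZ/m$ for some $m\geq 2$.

\begin{definition}\label{def:level}
A \emph{level} is a pair $(G,\cO)$ consisting of a finite group $G$ and a $\Gamma_g^1$-orbit $\cO$ of surjections $\Pi\to G$. A \emph{morphism} $(G',\cO')\to(G,\cO)$ is a homomorphism $h\colon G'\to G$ with $h\circ\cO'=\cO$. It induces a map $h^*\colon R^{\cO}\to R^{\cO'}$ between the modules of $R$-valued functions.

An \emph{$(N,k)$-resolution} of an $R[\Gamma_g^1]$-module $M$ is an exact sequence
$$0\lra M\lra I^0\lra I^1\lra\cdots\lra I^{k+1}$$
in which each $I^j$ is a finite sum of modules $R^{\cO}$ with $|G|\leq N$, and each $I^j\to I^{j+1}$ is a matrix of $R$-linear combinations of maps $h^*$.
\end{definition}

\begin{theorem}\label{thm:main}
If $M$ has an $(N,k)$-resolution and $g\geq (N+2)(k+3)$, then
$$H^j(\check\Gamma_g^1;M)\lra H^j(\Gamma_g^1;M)$$
is surjective for all $j\leq k$. In particular so is \eqref{eq:comparison}.
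\end{theorem}

\begin{remark}\label{rem:scope}
Every finite $R$-module with a continuous action of $\check\Gamma_g^1$ has an $(N,k)$-resolution for some $N$. Indeed, the action factors through the image $D$ of $\Gamma_g^1$ in $\Aut(Q)$ for some finite characteristic quotient $Q$ of $\Pi$. The orbit of $\Pi\to Q$ is a $D$-torsor, so any coresolution by finitely generated free $R[D]$-modules will do. The restriction in Theorem~\ref{thm:main} thus lies in the bound on $g$.

We do not prove that $\Gamma_g^1$ is good. For a fixed genus we reach only modules of bounded level, and we do not prove injectivity of \eqref{eq:comparison}. Nor do we settle whether $\check\Gamma_g^1$ is the whole profinite completion, which is the congruence subgroup problem (see e.g.\ \cite[Question 9.6]{DGS}).
\end{remark}

\subsection{Moduli of covers}

For a surjection $\rho\colon\Pi\to G$ onto a finite group, let $\Gamma_g^1(\rho)$ be its stabiliser. This is the fundamental group of a component of the moduli stack of pointed curves with a pointed unramified $G$-cover, and such groups are cofinal among congruence subgroups. Taking $M=I^0=R^{\cO}$ and using Shapiro's lemma gives the following.

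\begin{corollary}\label{cor:covers}
If $g\geq(|G|+2)(k+3)$ then every element of $H^k(\Gamma_g^1(\rho);R)$ is a congruence class.
\end{corollary}

For example, if $g\geq4(|G|+2)$ then the kernel of any homomorphism from $\Gamma_g^1(\rho)$ to a finite abelian group is a congruence subgroup.

\subsection{Symplectic coefficient systems}

Let $\mathrm{SI}(\bZ/\ell)$ be the category of finite rank free symplectic $\bZ/\ell$-modules and form-preserving linear maps. A functor $V$ from this category to $R$-modules is \emph{finitely generated} if it is a quotient of a finite sum of linearised representable functors. Such functors are the setting for representation stability of the groups $\mathrm{Sp}_{2g}(\bZ/\ell)$, see \cite{PS}.

\begin{corollary}\label{cor:SI}
Let $V$ be finitely generated, and let $M_g$ be the $R$-linear dual of $V(H_1(\Sigma_g;\bZ/\ell))$. For each $k$ and all sufficiently large $g$, every element of $H^k(\Gamma_g^1;M_g)$ is a congruence class.
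\end{corollary}

No relation between $\ell$ and $m$ is required. When $\ell=m$ the modules $M_g$ include the tensor, exterior, symmetric and divided powers of $H_1(\Sigma_g;\bZ/m)$.

\subsection{Galois actions and free groups}

Our construction applies to profinite groups larger than $\check\Gamma_g$, and this has an arithmetic consequence.

\begin{theorem}\label{thm:Galois}
If $3k\leq 2g-2$ then every element of $H^k_{\textup{\'et}}(\cM_g\otimes\overline\bQ;R)$ comes from the group cohomology of $\pi_1(\cM_g\otimes\bQ^{\mathrm{ab}})$. In particular $\mathrm{Gal}(\overline\bQ/\bQ)$ acts on this cohomology group through the cyclotomic character.
\end{theorem}

A simpler version of the argument applies to the free group $F_n$. Here congruence classes are defined using closures in $\Aut(\widehat F_n)$ and $\Out(\widehat F_n)$.

\begin{theorem}\label{thm:free}
If $n\geq2k+4$ then every element of $H^k(\Out(F_n);R)$, and every element of $H^k(\Aut(F_n);R)$, is a congruence class.
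\end{theorem}

\subsection{Earlier work, and the method}

The closest earlier result we know concerns degree two and constant coefficients. Funar and Pitsch \cite{FP} used quantum representations to detect $H_2(\Gamma_g)$ in finite quotients. For $\mathrm{Sp}_{2g}(\bZ)$ this is impossible, by a theorem of Deligne \cite{Deligne}, so statements like ours are not formal consequences of homological stability. With rational coefficients, Kawazumi and Morita \cite{KM} showed that the Miller--Morita--Mumford classes come from the action on the two-step nilpotent quotient of $\Pi$. The regime in which $g$ is large compared with $|G|$ is also the one in which Landesman and Litt \cite{LL} proved the Putman--Wieland conjecture.

The proof has two parts. In Section~\ref{sec:cont} we show that the Pontryagin--Thom map of a surface bundle is continuous for the congruence topology, in any genus. The reason is that Atiyah duality can be expressed using only the configuration space of two points, and the spaces involved have good fundamental groups. That the diagonal encodes duality is a well-known idea, cf.\ \cite{Klein}. In Section~\ref{sec:stable} we show that in large genus this map accounts for all the cohomology with coefficients in $M$. This rests on Putman's stability theorem \cite{Putman} and on the extension of the Madsen--Weiss theorem \cite{MW} due to Galatius and Randal-Williams \cite{GRW}. Twisted stable homology has previously been studied through resolutions by representable functors in \cite{DV}, and through maps to a background space in \cite{RWtwisted}.

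\section{Definitions}\label{sec:def}

We work in the $\infty$-categories of spaces and of spectra.

\subsection{Local systems on towers}

A spectrum or a connected space is \emph{$\pi$-finite} if its homotopy groups are finite and almost all zero. For a space $X$, let $\cL(X)$ be the stable $\infty$-category of functors from $X$ to $\pi$-finite spectra, and let $H^0(X;L)$ be the group of homotopy classes of sections of $L\in\cL(X)$. For a pro-space $\check X=\{X_i\}$ put
$$\cL(\check X)=\colim_i\cL(X_i),\qquad H^0(\check X;L)=\colim_iH^0(X_i;L).$$
These are contravariant functors of $\check X$.

An \emph{approximation} of a connected space $X$ is a map of pro-spaces $\iota\colon X\to\check X$ whose target is a tower of connected $\pi$-finite spaces. The functor $\iota^*$ is exact and detects equivalences. A countably based profinite group $\check H$ gives a tower $B\check H=\{B(\check H/V_i)\}$, and a homomorphism $H\to\check H$ gives an approximation of $BH$.

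\begin{definition}
Consider a commutative square
$$\xymatrix{X\ar[r]^\iota\ar[d]_q&\check X\ar[d]^{\check q}\\ Y\ar[r]^\iota&\check Y}$$
whose rows are approximations, and let $F$ be the homotopy fibre of $q$. We say that $\check q$ is \emph{admissible} if $F$ is equivalent to a finite connected complex, and $\check q$ is represented by a map of towers with connected homotopy fibres $F_i$ such that
$$\colim_iH^*(F_i;M)\lra H^*(F;M)$$
is an isomorphism for every finite local coefficient system $M$ on any $F_i$.
\end{definition}

The main example comes from a surjection of groups whose kernel is a finitely generated free group or a surface group, mapping to a surjection of profinite groups whose kernel is its profinite completion. This is admissible because free groups and surface groups are good \cite[I.2.6]{Serre}.

As $F$ is finite, $q^*\colon\cL(Y)\to\cL(X)$ has a left adjoint $q_!$ and a right adjoint $q_*$, given by homology and cohomology along the fibres. The following is proved in Appendix~\ref{sec:app}.

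\begin{proposition}\label{prop:adjoints}
If $\check q$ is admissible then $\check q^*$ has a left adjoint $\check q_!$ and a right adjoint $\check q_*$. The canonical maps $q_!\iota^*\to\iota^*\check q_!$ and $\iota^*\check q_*\to q_*\iota^*$ are equivalences, and the counit induces an isomorphism $H^0(\check Y;\check q_*L)\cong H^0(\check X;L)$.
\end{proposition}

These canonical maps are mates, so under them $\iota^*$ carries units, counits and base change maps to their counterparts for ordinary spaces.

\begin{lemma}\label{lem:approx}
Let $X$ be a bounded below spectrum with finitely generated homotopy groups, acted on by a finite group $D$, and let $Z$ be a $D$-invariant component of $\Omega^\infty X$. Put $A_i=\tau_{\leq i}(X/i!)$, and let $Z_i$ be the component of $\Omega^\infty A_i$ receiving $Z$. Then $A_i$ is $\pi$-finite, and for each finite $D$-module $M$ we have
$$\colim_iH^*((Z_i)_{hD};M)\cong H^*(Z_{hD};M).$$
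\end{lemma}

\begin{proof}
The group $\pi_j(X/i!)$ is an extension of the $i!$-torsion in $\pi_{j-1}X$ by $\pi_j(X)/i!$, so it is finite. The transition maps multiply the torsion subgroups by $i+1$, so these form a pro-zero system. Hence the Postnikov layers of $\{Z_i\}$ are the pro-spaces $\{K(\pi_j(X)/i!,j)\}$. For a finitely generated abelian group $P$ and finite constant coefficients we have
\begin{equation}\label{eq:EM}
\colim_iH^*(K(P/i!,j))\cong H^*(K(P,j)),
\end{equation}
see \cite[\S6]{AM}. Induction with the Serre spectral sequence gives the case of trivial $D$, and the spectral sequence over $BD$ gives the general case.
\end{proof}

\subsection{The Pontryagin--Thom map}\label{sec:PT}

Let $\Lambda$ be a group and let $q\colon E\to B=B\Lambda$ be a smooth oriented $\Sigma_g$-bundle, with vertical tangent bundle $T$. The fibrewise collapse map is a map of local systems of spectra
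$$c\colon\bS\lra q_!S^{-T}.$$
Suppose we are given a finite group $D$ acting on a finite group $Q$, and a homomorphism $\pi_1E\to Q\rtimes D$ covering a surjection $\Lambda\to D$. Together with $T$, these determine a square
$$\xymatrix{E\ar[r]^-f\ar[d]_q&Y=BSO(2)\times B(Q\rtimes D)\ar[d]^r\\ B\ar[r]^-b&BD.}$$
If $\gamma$ is the universal plane bundle then $X=r_!S^{-\gamma}$ is the spectrum $\MT\wedge BQ_+$ with its $D$-action. Composing $c$ with the base change map $q_!f^*S^{-\gamma}\to b^*X$ gives a section $\alpha$ of $b^*X$. We also regard it as a map
$$\alpha\colon B\lra W=Z_{hD}$$
over $BD$, where $Z$ is the component of $\Omega^\infty X$ which it hits.

\subsection{Configurations of two points}\label{sec:conf}

Let $P=E\times_BE$, with projections $p_1$ and $p_2$. Let $C\subset P$ be the complement of the diagonal, and let $s\colon S\to E$ be the circle bundle of $T$. A tubular neighbourhood of the diagonal gives a homotopy pushout square
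\begin{equation}\label{eq:square}
\begin{gathered}
\xymatrix{S\ar[r]\ar[d]_s&C\ar[d]\\ E\ar[r]^\Delta&P.}
\end{gathered}
\end{equation}
All four spaces are aspherical, so the square is determined by fundamental groups based at a point of $S$. We shall construct a profinite version of it.

Let $\Pi_2$ be the fundamental group of the fibre of $C\to B$. Let $K_1,K_2\subset\Pi_2$ be the kernels of the two projections to $\Pi$, and let $z\in K_1\cap K_2$ be the class of the fibre of $s$. Each $K_i$ is the fundamental group of a once-punctured surface, in which $z$ encircles the puncture. By \cite{Anderson}, the groups $\widehat\Pi$ and $\widehat K_i$ have trivial centre and the sequences
$$1\lra\widehat K_i\lra\widehat\Pi_2\lra\widehat\Pi\lra1$$
are exact. So $\widehat\Pi_2$ has trivial centre too, and we identify it with its group of inner automorphisms.

\begin{lemma}\label{lem:centraliser}
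The centraliser of $z$ in $\widehat K_i$ is $\overline{\langle z\rangle}$, and this group is isomorphic to $\widehat\bZ$.
\end{lemma}

\begin{proof}
Let $V\lhd K_i$ have finite non-cyclic quotient, and let $d$ be the order of $z$ in $K_i/V$. The corresponding cover has at least two boundary circles, so distinct oriented boundary circles have distinct classes in $H_1(V;\widehat\bZ)$. An element commuting with $z$ fixes the class of $z^d$, so its image in $K_i/V$ preserves one boundary circle and is a power of $z$. This holds for all such $V$, which gives the first claim. The second holds because $z$ has order $n$ in a mod $n$ Heisenberg quotient of $K_i$.
\end{proof}

\begin{definition}
Let $\cA_S$ be the profinite group of automorphisms of $\widehat\Pi_2$ which preserve both $\widehat K_i$ and fix $z$. Put
$$\cA_C=\widehat\Pi_2\cdot\cA_S,\qquad\cA_E=\cA_S/\overline{\langle z\rangle},\qquad\cA_B=\cA_C/\widehat\Pi_2,\qquad\cA_P=\cA_E\times_{\cA_B}\cA_E.$$
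\end{definition}

The subgroup $\overline{\langle z\rangle}$ is central in $\cA_S$. The fundamental group of the unit tangent bundle of $\Sigma_g$ maps into $\cA_S$, and it surjects onto $\Pi$ under each projection. Hence $\cA_C=\widehat K_i\cdot\cA_S$, and Lemma~\ref{lem:centraliser} gives $\cA_C/\widehat K_i\cong\cA_E$. We obtain surjections $p_i\colon\cA_C\to\cA_E$ over $\cA_B$, with kernels $\widehat K_i$, which agree on $\cA_S$. It also follows that $\cA_E\to\cA_B$ has kernel $\widehat\Pi$. The groups $\cA_S,\cA_C,\cA_E,\cA_P$ therefore form a square of the shape \eqref{eq:square}.

The conjugation action on $\Pi_2$ sends $\pi_1S$ into $\cA_S$, since $T$ is oriented, and it sends $\pi_1C$ into $\cA_C$. Passing to quotients gives compatible homomorphisms $\pi_1U\to\cA_U$ for each of $U=S,C,E,P,B$.

Now suppose that $\Lambda\to\cA_B$ is factored through a continuous homomorphism $\check\Lambda\to\cA_B$ from a countably based profinite group. We do not require $\Lambda$ to be dense in $\check\Lambda$. Put
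$$\check\Lambda_U=\check\Lambda\times_{\cA_B}\cA_U,\qquad\check U=B\check\Lambda_U.$$
These approximate the entire diagram. The maps $\check E\to\check B$, $\check P\to\check E$, $\check C\to\check E$ and $\check S\to\check E$ are admissible, as the corresponding kernels are $\widehat\Pi$, $\widehat\Pi$, $\widehat K_i$ and $\widehat\bZ$. We can now state our main technical result.

\begin{theorem}\label{thm:cont}
Suppose in addition that $\Lambda\to D$ and $\pi_1E\to Q\rtimes D$ extend to compatible continuous homomorphisms on $\check\Lambda$ and $\check\Lambda_E$. Then for every finite $D$-module $M$, the image of
$$\alpha^*\colon H^*(W;M)\lra H^*(\Lambda;M)$$
is contained in the image of $H^*(\check\Lambda;M)$.
\end{theorem}

\section{Proof of Theorem \ref{thm:cont}: continuity of the Pontryagin--Thom map}\label{sec:cont}

The collapse map $c$ is defined using an embedding, which has no evident profinite meaning. We shall replace it by a formula involving only the square \eqref{eq:square} and adjoint functors, and then read the same formula on the approximations.

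\subsection{Duality from the diagonal}

Let $L$ be any local system of spectra on $E$, and write $\Th(L)$ for the cofibre of the counit $s_!s^*L\to L$. Thus $\Th(L)\simeq L\wedge S^T$. For each corner $y\colon U\to P$ of \eqref{eq:square}, put
$$\Phi_L(U)=(p_2y)_!(p_1y)^*L.$$
This corepresents the functor $L'\mapsto\map_U(y^*p_1^*L,y^*p_2^*L')$, so by the Yoneda lemma it is a functor of the space $U$ over $P$. It takes \eqref{eq:square} to a pushout square. We obtain maps
\begin{equation}\label{eq:scan}
q^*q_!L\xleftarrow{\ \simeq\ }\Phi_L(P)\lra\Phi_L(P)/\Phi_L(C)\xleftarrow{\ \simeq\ }\Phi_L(E)/\Phi_L(S)=\Th(L),
\end{equation}
the first of which is base change. Let $\sigma_L\colon q_!L\to q_*\Th(L)$ be adjoint to the composite.

\begin{lemma}\label{lem:duality}
The map $\sigma_L$ is an equivalence. For $L=S^{-T}$, the composite $\sigma_L\circ c\colon\bS\to q_*\bS$ is homotopic to the unit.
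\end{lemma}

\begin{proof}
At a point $x$ of a fibre $\Sigma$, the map \eqref{eq:scan} goes from the homology of $\Sigma$ with coefficients in $L$ to the local homology at $x$. So $\sigma_L$ is the usual Poincar\'e duality map. It is an equivalence by the usual argument: its compactly supported version is defined for all open subsets of $\Sigma$, it is an equivalence for discs, and both sides satisfy Mayer--Vietoris.

If $\Sigma\subset\mathbb{R}^n$ has normal bundle $\nu$, the value of $\sigma_L\circ c$ at $x$ is the desuspension of the map $S^n\to S^{\nu_x\oplus T_x}$ which collapses the complement of a small ball about $x$. Letting the radius tend to infinity deforms it to the canonical identification. This homotopy is continuous in $x$ and in the embedded fibre.
\end{proof}

For $A\in\cL(B)$, define
\begin{equation}\label{eq:gysin}
\textstyle\int\colon H^0(E;\Th(q^*A))=H^0(B;q_*\Th(q^*A))\xrightarrow{\sigma^{-1}}H^0(B;q_!q^*A)\xrightarrow{\ \epsilon\ }H^0(B;A),
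\end{equation}
where $\epsilon$ is the counit. A section of $\Th(q^*A)$ is the same as a map $v\colon S^{-T}\to q^*A$. By Lemma~\ref{lem:duality} and the naturality of $\sigma$, the composite $\sigma\circ q_!(v)\circ c$ is the section $v$ again. Therefore
\begin{equation}\label{eq:gysinPT}
\textstyle\int v=\epsilon\circ q_!(v)\circ c.
\end{equation}

\subsection{Profinite fibre integration}

For $L\in\cL(\check E)$, define $\Th(L)$ as the cofibre of $\check s_!\check s^*L\to L$. By Proposition~\ref{prop:adjoints} this exists, and $\iota^*\Th(L)\simeq\Th(\iota^*L)$.

\begin{proposition}\label{prop:gysin}
For each $A\in\cL(\check B)$ there is a commutative square
$$\xymatrix{H^0(\check E;\Th(\check q^*A))\ar[r]\ar[d]_{\iota^*}&H^0(\check B;A)\ar[d]^{\iota^*}\\ H^0(E;\Th(q^*\iota^*A))\ar[r]^-{\int}&H^0(B;\iota^*A).}$$
\end{proposition}

\begin{proof}
For each of the four corners, $p_2y\colon\check U\to\check E$ is admissible. So for $L\in\cL(\check E)$ the objects $\Phi_L(\check U)$ exist, and they form a commutative square by the Yoneda lemma. Applying $\iota^*$ to the mapping spectra which they corepresent gives maps $\Phi_{\iota^*L}(U)\to\iota^*\Phi_L(\check U)$, natural in $U$. These are the equivalences of Proposition~\ref{prop:adjoints}.

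The three arrows of \eqref{eq:scan} are thus defined in $\cL(\check E)$, and $\iota^*$ takes them to the corresponding arrows for $\iota^*L$. Since $\iota^*$ detects equivalences, the two leftward arrows are invertible. Taking the adjoint gives a map $\check\sigma\colon\check q_!L\to\check q_*\Th(L)$ with $\iota^*\check\sigma=\sigma$, and this is an equivalence for the same reason. Each step of \eqref{eq:gysin} now has a counterpart on the approximations, compatible with $\iota^*$.
\end{proof}

\subsection{Completing the proof}

Let $A\in\cL(BD)$ and let $u\colon X\to A$ be a $D$-equivariant map. We first show that
\begin{equation}\label{eq:claim}
u\circ\alpha\in H^0(B;b^*A)\ \text{ is restricted from }\ H^0(\check B;\check b^*A).
\end{equation}
As $X=r_!S^{-\gamma}$, the map $u$ corresponds to a section $v$ of $r^*A\wedge S^\gamma$ over $Y$. By \eqref{eq:gysinPT} we have $u\circ\alpha=\int f^*v$. In view of Proposition~\ref{prop:gysin}, it suffices to show that $f^*v$ is restricted from $\check E$.

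Approximate $Y$ by $\check Y=\{K(\bZ/i!,2)\times B(Q\rtimes D)\}$. The circle bundle of $\gamma$ is $Y'=B(Q\rtimes D)\to Y$. The map $Y'\to\check Y$ has fibres $B\bZ/i!$, so it is admissible. As before, it defines an object $\Th(\check r^*A)\in\cL(\check Y)$ which restricts to $r^*A\wedge S^\gamma$. By \eqref{eq:EM}, the map $Y\to\check Y$ induces an isomorphism on cohomology with finite local coefficients. Hence $v$ extends to a section $\check v\in H^0(\check Y;\Th(\check r^*A))$.

A central extension $J\to H'\to H$ functorially exhibits $BH'\to BH$ as a pullback of $*\to K(J,2)$. Apply this to $\bZ\to\pi_1S\to\pi_1E$ and to the finite quotients of $\widehat\bZ\to\check\Lambda_S\to\check\Lambda_E$. Together with $\check\Lambda_E\to Q\rtimes D$, it gives a map of arrows
$$\check f\colon(\check S\to\check E)\lra(Y'\to\check Y)$$
extending the map $(S\to E)\to(Y'\to Y)$ which covers $f$. Base change gives $\Th(\check f^*\check r^*A)\to\check f^*\Th(\check r^*A)$. This is an equivalence, because it becomes one after applying $\iota^*$. So $\check f^*\check v$ is the required extension of $f^*v$, and \eqref{eq:claim} follows.

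Finally, by Lemma~\ref{lem:approx} any class in $H^*(W;M)$ is pulled back from some $(Z_i)_{hD}$. Apply \eqref{eq:claim} to $X\to A_i$. It says that the composite $B\to W\to(Z_i)_{hD}$ factors, up to homotopy over $BD$, through the classifying space of a finite quotient of $\check\Lambda$. This proves Theorem~\ref{thm:cont}.\qed

\section{Proof of Theorem \ref{thm:main}: stable homology}\label{sec:stable}

\subsection{Surfaces with a map to $BG$}

Fix a strict functor $\Omega$ from groups to topological spaces with $\Omega(G)\simeq\Omega^\infty(\MT\wedge BG_+)$. For a surjection $\rho\colon\Pi\to G$, let $\Gamma_{g,1}(\rho)\subset\Gamma_{g,1}$ be its stabiliser. The universal $\Sigma_g$-bundle over $B\Gamma_{g,1}(\rho)$ has fundamental group $\Pi\rtimes\Gamma_{g,1}(\rho)$, which maps to $G$ by $\rho$ on the first factor.

\begin{theorem}[\cite{Putman,GRW}]\label{thm:input}
For $G$ finite, the resulting Pontryagin--Thom map $B\Gamma_{g,1}(\rho)\to\Omega(G)$ induces an isomorphism on $H_j(-;\bZ)$ with the component which it hits, provided that $g\geq(|G|+2)j+2|G|+2$.
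\end{theorem}

\begin{proof}
Putman's theorem for finite groups \cite{Putman} says that adding a handle on which $\rho$ is trivial induces an isomorphism on $H_j(\Gamma_{g,1}(\rho);\bZ)$ in this range. We may therefore pass to the limit.

Consider the tangential structure $\theta\colon BSO(2)\times BG\to BO(2)$. The space $B\Gamma_{g,1}(\rho)$ is a component of the moduli space of $\theta$-surfaces bounding a fixed circle and having $1$-connected structure map. By \cite[Theorem 1.5]{GRW} in dimension two, after stabilising by trivial handles this moduli space has an acyclic map to $\Omega^\infty MT\theta=\Omega(G)$. Capping off the circle with a disc identifies that map with the Pontryagin--Thom map \cite{GMTW}.
\end{proof}

\subsection{Twisted coefficients}

Fix an $(N,k)$-resolution $I^\bullet$ of $M$, and assume that $g\geq(N+2)(k+3)$. Let $Q$ be the quotient of $\Pi$ by the common kernel of all the surjections occurring in $I^\bullet$, and let $D$ be the image of $\Gamma_g^1$ in $\Aut(Q)$. Then $M$ and the $I^j$ are $D$-modules. The universal bundle over $B\Gamma_g^1$ has fundamental group $\Pi\rtimes\Gamma_g^1$, which maps to $Q\rtimes D$. Section~\ref{sec:PT} therefore gives a map $\alpha\colon B\Gamma_g^1\to W=Z_{hD}$, where $Z\subset\Omega(Q)$.

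\begin{proposition}\label{prop:detect}
The map $H^j(W;M)\to H^j(\Gamma_{g,1};M)$ induced by $\alpha$ is surjective for $j\leq k$.
\end{proposition}

\begin{proof}
Let $(G,\cO)$ be a level occurring in $I^\bullet$, and regard each $\rho\in\cO$ as a homomorphism $Q\to G$. As $Z$ is $D$-invariant, the component $\Omega(G,\cO)\subset\Omega(G)$ containing $\rho_*Z$ does not depend on $\rho$. The map
$$\cO\times Z\lra\Omega(G,\cO),\qquad(\rho,x)\longmapsto\rho_*x,$$
is strictly $D$-invariant and strictly natural for morphisms of levels. Since $(\cO\times Z)_{hD}$ is the covering space of $W$ with fibre $\cO$, we obtain cochain maps
\begin{equation}\label{eq:cochains}
C^*(\Omega(G,\cO);R)\lra C^*(W;R^{\cO})\lra C^*(B\Gamma_{g,1};R^{\cO}),
\end{equation}
strictly natural in $(G,\cO)$. Under Shapiro's lemma the composite is induced by the map of Theorem~\ref{thm:input}, so it is an isomorphism on cohomology in degrees at most $k+1$.

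Because $\cO'$ consists of surjections, the maps $h^*\colon R^{\cO}\to R^{\cO'}$ attached to distinct morphisms are linearly independent. Each differential of $I^\bullet$ is thus given by a unique matrix of formal linear combinations of morphisms, and consecutive matrices have product zero. We may therefore apply the three functors in \eqref{eq:cochains} to $I^\bullet$, obtaining maps of first quadrant double complexes.

On each column the composite is an isomorphism on cohomology through degree $k+1$, so on total complexes it is an isomorphism through degree $k$. The complex $I^\bullet$ has cohomology $M$ in degree $0$ and none in degrees $1,\dots,k$. So for $j\leq k$ the second and third total complexes compute $H^j(W;M)$ and $H^j(\Gamma_{g,1};M)$, and the map between them is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Hoshi and Mochizuki \cite[Theorem B]{HM} prove that an outer automorphism of $\widehat\Pi_2$ which preserves both $\widehat K_i$ and the conjugacy class of $\overline{\langle z\rangle}$ is determined by its image in $\Out(\widehat\Pi)$. So $\cA_B\to\Out(\widehat\Pi)$ is injective, and the closure of $\Gamma_g$ in $\cA_B$ is isomorphic to $\check\Gamma_g$. In Section~\ref{sec:conf} we may therefore take $\check\Lambda$ to be $\check\Gamma_g$ or $\check\Gamma_g^1$. As $\widehat\Pi$ has trivial centre, in both cases
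$$\check\Lambda_E\cong\check\Lambda\times_{\Out(\widehat\Pi)}\Aut(\widehat\Pi).$$

For $\check\Lambda=\check\Gamma_g$ this group is $\check\Gamma_g^1$. The central extension $\check\Lambda_S\to\check\Lambda_E$ then shows that the Euler class $e\in H^2(\Gamma_g^1;R)$ of $\bZ\to\Gamma_{g,1}\to\Gamma_g^1$ is a congruence class.

For $\check\Lambda=\check\Gamma_g^1$ it is $\widehat\Pi\rtimes\check\Gamma_g^1$, which maps continuously to $Q\rtimes D$. So by Theorem~\ref{thm:cont}, the image of $\alpha^*$ consists of congruence classes. Proposition~\ref{prop:detect} and the Gysin sequence
$$H^{j-2}(\Gamma_g^1;M)\xrightarrow{\ e\ }H^j(\Gamma_g^1;M)\lra H^j(\Gamma_{g,1};M)$$
show that for $j\leq k$ we have
$$H^j(\Gamma_g^1;M)=\alpha^*H^j(W;M)+e\cdot H^{j-2}(\Gamma_g^1;M).$$
Sums and products of congruence classes are congruence classes, so the theorem follows by induction on $j$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:SI}}

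Putman and Sam \cite{PS} prove that every subfunctor of a finitely generated functor on $\mathrm{SI}(\bZ/\ell)$ is finitely generated. So there is an exact sequence
$$V_{k+1}\lra\cdots\lra V_0\lra V\lra0$$
in which each $V_j$ is a finite sum of functors $R[\mathrm{Hom}_{\mathrm{SI}}(G,-)]$. Let $N$ bound the orders of the symplectic modules $G$ which occur. By the Yoneda lemma, the differentials are matrices of linear combinations of precomposition maps.

Put $H=H_1(\Sigma_g;\bZ/\ell)$. The adjoint of a form-preserving map $G\to H$ is a surjection $H\to G$. This identifies $\mathrm{Hom}_{\mathrm{SI}}(G,H)$ with a union of orbits of surjections $\Pi\to G$, and it turns precomposition into postcomposition with a homomorphism. Evaluate the sequence on $H$ and take $R$-linear duals. As $R$ is self-injective, the result is an $(N,k)$-resolution of $M_g$. Since $N$ does not depend on $g$, Theorem~\ref{thm:main} applies for all large $g$.\qed

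\section{The Galois action}

\begin{proof}[Proof of Theorem \ref{thm:Galois}]
There is an exact sequence
$$1\lra\widehat\Pi_2\lra\pi_1(\cM_{g,2}\otimes\bQ)\lra\pi_1(\cM_g\otimes\bQ)\lra1,$$
where $\cM_{g,2}$ classifies curves with two distinct marked points \cite{Oda}. The resulting outer action on $\widehat\Pi_2$ preserves each $\widehat K_i$, which is the kernel of the map forgetting one point. The element $z$ generates an inertia group along the diagonal, so it is sent to a conjugate of its power by the cyclotomic character. Thus $\check\Lambda=\pi_1(\cM_g\otimes\bQ^{\mathrm{ab}})$ maps to $\cA_B$, compatibly with the map from $\Lambda=\Gamma_g$.

Apply Theorem~\ref{thm:cont} with $Q$ and $D$ trivial. By the Madsen--Weiss theorem \cite{MW} and Harer stability in the range given in \cite{RWres}, the map $\alpha^*$ is onto $H^k(\Gamma_g;R)=H^k_{\textup{\'et}}(\cM_g\otimes\overline\bQ;R)$. So every class comes from $H^k(\check\Lambda;R)$. In particular it is restricted from $\cM_g\otimes\bQ^{\mathrm{ab}}$, and is therefore fixed by $\mathrm{Gal}(\overline\bQ/\bQ^{\mathrm{ab}})$.
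\end{proof}

\section{Automorphism groups of free groups}

Here the Becker--Gottlieb transfer \cite{BG} takes the place of the Pontryagin--Thom map. Let
$$q\colon E=B\Aut(F_n)\lra B=B\Out(F_n),$$
whose fibre $F$ is a wedge of $n$ circles, and let $P=E\times_BE$. The fibrewise trace of the identity of $\Sigma^\infty F_+$ is a map $\chi\colon B\to Z$, where $Z$ is the component of $\Omega^\infty\bS$ of degree $1-n$.

\begin{lemma}\label{lem:chi}
For $n\geq2$, the image of $\chi^*\colon H^*(Z;R)\to H^*(\Out(F_n);R)$ consists of congruence classes.
\end{lemma}

\begin{proof}
Approximate $B$, $E$ and $P$ using the closures of $\Out(F_n)$ and $\Aut(F_n)$ and the corresponding fibre product. The maps $\check q$, $\check p_1$ and $\check p_2$ come from surjections with kernel $\widehat F_n$, so they are admissible. For a $\pi$-finite spectrum $A$, write $A_U$ for the constant local system on $U$, and consider
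\begin{equation}\label{eq:trace}
A_B\lra q_*A_E\lra q_*p_{2!}A_P\longleftarrow q_!p_{1*}A_P\lra q_!A_E\lra A_B.
\end{equation}
The outer maps are a unit and a counit. The second and fourth come from restricting the unit $A_P\to p_2^*p_{2!}A_P$ and the counit $p_1^*p_{1*}A_P\to A_P$ to the diagonal. The middle map is adjoint to
$$q^*q_!p_{1*}A_P\simeq p_{2!}p_1^*p_{1*}A_P\lra p_{2!}A_P.$$
On fibres, \eqref{eq:trace} is the sequence
$$A\lra\map(F_+,F_+\wedge A)\xleftarrow{\ \simeq\ }F_+\wedge\map(F_+,A)\lra A$$
which defines the trace, so it is multiplication by $\chi$.

By Proposition~\ref{prop:adjoints} the same maps are defined on the approximations. Those which must be inverted are equivalences, because $\iota^*$ detects equivalences. So multiplication by $\chi$ extends to an endomorphism of $A_{\check B}$. Take $A=\tau_{\leq i}(\bS/i!)$ and apply this endomorphism to the constant section $1$. We find that $B\to Z\to Z_i$ factors through the classifying space of a finite congruence quotient, and Lemma~\ref{lem:approx} finishes the proof.
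\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let the symmetric group $\mathfrak S_n$ permute the generators of $F_n$, and consider
$$B\mathfrak S_n\lra B\Aut(F_n)\lra B\Out(F_n)\xrightarrow{\ \chi\ }Z.$$
The first map is an isomorphism on $H_j(-;\bZ)$ for $n\geq2j+2$ by \cite{Galatius}, and the second is for $n\geq2j+4$ by \cite{HV}.

As a spectrum with $\mathfrak S_n$-action, $\Sigma^\infty F_+$ is the wedge of $\bS$ and the suspension of $\Sigma^\infty\{1,\dots,n\}_+$. Traces add under wedges and change sign under suspension. So the composite is $1-\beta$, where $\beta$ is the Barratt--Priddy map. By \cite{BP} and \cite{Nakaoka}, $\beta$ is a homology isomorphism onto its component in the same range. Hence $\chi^*$ is an isomorphism onto $H^k(\Out(F_n);R)\cong H^k(\Aut(F_n);R)$, and Lemma~\ref{lem:chi} applies.
\end{proof}

\appendix
\section{Adjoints for local systems on towers}\label{sec:app}

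We prove Proposition~\ref{prop:adjoints}. Write $\check Y=\{Y_i\}$, and enlarge $\cL(\check Y)$ to the colimit of the categories of all local systems of spectra on the $Y_i$. The homotopy groups of an object mean those of its fibre at a basepoint of $Y$. Call a sequence $J_0\to J_1\to\cdots$ of objects \emph{tame} if the groups $\pi_nJ_i$ are finite and vanish above a degree independent of $i$. Call it \emph{null} if moreover $\colim_i\pi_*J_i=0$.

\begin{lemma}\label{lem:null}
If $(J_i)$ is null and $L$ is bounded below, then $\colim_i\map(L,J_i)\simeq0$.
\end{lemma}

\begin{proof}
It is enough to treat $\pi_0$. If $L$ is $a$-connective we may replace $J_i$ by $\tau_{\geq a}J_i$. These have Postnikov filtrations of bounded length, so we may assume that the $J_i$ have homotopy in a single degree. In a sequence of finite groups with zero colimit, each term maps to zero in some later term. The zero map of local coefficient systems induces a nullhomotopic map of Eilenberg--MacLane objects, so the colimit vanishes.
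\end{proof}

\begin{lemma}\label{lem:rep}
If $(J_i)$ is tame and $\bigoplus_n\colim_i\pi_nJ_i$ is finite, then there are $J\in\cL(\check Y)$ and a map $J\to J_{i_0}$ such that the sequence of cofibres $(J_i/J)_{i\geq i_0}$ is null.
\end{lemma}

\begin{proof}
We use induction on the number of $n$ for which $H_n=\colim_i\pi_nJ_i$ is non-zero. If there are none, take $J=0$. Otherwise let $n$ be the largest. Choose $i$ such that $\pi_nJ_i\to H_n$ is onto. For $i'$ large, the image $H$ of $\pi_nJ_i$ in $\pi_nJ_{i'}$ maps isomorphically to $H_n$. Being an image, $H$ is a local coefficient system on $\check Y$. Let $H[n]$ be the corresponding Eilenberg--MacLane object.

The obstruction to lifting $H[n]\to(\pi_nJ_{i'})[n]$ to $\tau_{\geq n}J_{i'}$ is a map $H[n]\to\Sigma\tau_{>n}J_{i'}$. The sequence $(\tau_{>n}J_i)$ is null, so by Lemma~\ref{lem:null} the obstruction vanishes after increasing $i'$. We obtain a map $H[n]\to J_{i'}$, and the cofibres $J_i'=J_i/H[n]$ form a tame sequence with one fewer non-zero colimit group. By induction there is a map $J'\to J'_{i_0}$ with null cofibres. The pullback $J=J'\times_{J'_{i_0}}J_{i_0}$ has the required property.
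\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adjoints}]
Represent $\check q$ by maps $q_i\colon X_i\to Y_i$, and let $L\in\cL(\check X)$ be defined on $X_0$. The objects $J_i=(q_i)_*L$ form a sequence under base change. The fibre of $J_i$ is the spectrum of sections of $L$ over $F_i$. Since $F_i$ is $\pi$-finite, its cohomology with finite coefficients is finite in each degree, so the sequence is tame. By admissibility and the Atiyah--Hirzebruch spectral sequence, the colimit of the fibres is the spectrum of sections of $L$ over $F$, which is $\pi$-finite.

Let $J\to J_{i_0}$ be given by Lemma~\ref{lem:rep}. For $L'$ bounded below, Lemma~\ref{lem:null} and cofinality give
$$\map_{\check Y}(L',J)\simeq\colim_i\map_{Y_i}(L',J_i)\simeq\colim_i\map_{X_i}(q_i^*L',L)=\map_{\check X}(\check q^*L',L).$$
Taking $L'\in\cL(\check Y)$ shows that $\check q_*L=J$ exists, and taking $L'=\bS$ gives the statement about $H^0$. On fibres, the map $\iota^*\check q_*L\to q_*\iota^*L$ is the composite from $J$ to $\colim_iJ_i$ to the sections of $L$ over $F$, so it is an equivalence.

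Finally, Brown--Comenetz duality \cite{BC} is an anti-equivalence of the category of $\pi$-finite spectra with itself. It induces an anti-equivalence of each category $\cL(-)$, commuting with all pullback functors. The statements about left adjoints therefore follow from those about right adjoints.
\end{proof}

\end{document}
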